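\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{TheoremA}{Theorem}
\renewcommand{\theTheoremA}{\Alph{TheoremA}}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{Question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\p}{\partial}

\title{\bf\Large Real Lagrangian tori in Fano manifolds are not unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every complex dimension $n\ge 3$ we construct a Fano manifold containing two real Lagrangian tori that are Lagrangian isotopic but not related by any symplectomorphism. Thus an exotic torus can be real. For $n=3$ the two antisymplectic involutions are conjugate by a diffeomorphism, although not by a symplectomorphism. In particular, the equivariant diffeomorphism type of a real Fano threefold does not determine it up to deformation through real Fano threefolds. The number of inequivalent real tori in one Fano manifold can be arbitrarily large.
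\end{abstract}

\section{Introduction and main result}

We call a closed symplectic manifold $(M,\omega)$ \emph{monotone} if $[\omega]=c_1(M)$. The basic examples are Fano manifolds with an anticanonical K\"ahler form. An involution $R$ of $M$ with $R^*\omega=-\omega$ is \emph{antisymplectic}, and a Lagrangian submanifold is \emph{real} if it is the entire fixed point set of such an involution. A disc with boundary on a real Lagrangian $L$ forms a sphere together with its mirror image. Hence, if $M$ is monotone, the Maslov class satisfies $\mu=2\omega$ on $\pi_2(M,L)$, that is, $L$ is monotone.

Monotone Lagrangian tori are far from unique. After Chekanov's first \emph{exotic} torus \cite{Ch}, Vianna found infinitely many in $\CP^2$ and in $S^2\times S^2$, see \cite{Vianna}. Real tori have so far behaved in the opposite way. Kim showed that the Chekanov torus in $S^2\times S^2$ is not real \cite{Kim1}, and then that every real torus there is Hamiltonian isotopic to the Clifford torus \cite{Kim2}. Brendel showed that Chekanov tori in monotone toric manifolds of any dimension are not real \cite{Brendel}. These results lead to the following question.

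\begin{Question}
Can a monotone symplectic manifold contain two real Lagrangian tori that are not related by a symplectomorphism? Can this happen when the two involutions are smoothly conjugate?
\end{Question}

Without monotonicity, topology alone answers the first part. A surface of genus two has one reflection fixing a single separating circle and another fixing a single non-separating circle. The interest lies in examples that topology cannot tell apart.

Our invariant is the mod 2 count of Maslov index 2 holomorphic discs. The total count is of no use, because it vanishes for every real Lagrangian by the main theorem of \cite{Kim1}. Instead we count in each relative homology class, and record how many classes with an odd count share the same boundary. Let $X_n$ be a double cover of $(\CP^1)^n$ branched along a smooth divisor of multidegree $(2,\dots,2)$. It is a Fano manifold, and we give it a monotone K\"ahler form $\omega$. Up to symplectomorphism the result depends only on $n$.

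\begin{maintheorem}
For every $n\ge 3$ there are antisymplectic involutions $R_+$ and $R_-$ of $(X_n,\omega)$ whose fixed point sets $L_+$ and $L_-$ are tori. These tori are Lagrangian isotopic, but no symplectomorphism of $X_n$ maps $L_+$ to $L_-$.
\end{maintheorem}

To our knowledge these are the first exotic real tori in a Fano manifold. The torus $L_-$ is the preimage of the Clifford torus, whereas $L_+$ folds onto a band in the Clifford torus. The threefold $X_3$ is No.~1 of Picard rank three in the Mori--Mukai list \cite{MM}. For it the second part of the question also has a positive answer.

\begin{TheoremA}\label{thm:A}
Let $n=3$.
\begin{enumerate}
\item[(i)] There is a diffeomorphism $\psi$ of $X_3$ with $\psi\circ R_+=R_-\circ\psi$. No symplectomorphism has this property.
\item[(ii)] The forms $\omega$ and $\psi^*\omega$ are cohomologous, and they are joined by a path of symplectic forms for all of which $R_+$ is antisymplectic.
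\item[(iii)] The involutions $R_\pm$ come from two real Fano threefolds in the same complex family. These are equivariantly diffeomorphic, but they cannot be joined by a family of real Fano threefolds.
\end{enumerate}
\end{TheoremA}

The difference between $R_+$ and $R_-$ is fragile. It disappears after an arbitrarily small change of the K\"ahler class, see Proposition \ref{prop:conj}.

Part (iii) concerns the principle, known as \emph{quasi-simplicity} or Dif${}={}$Def, that the topology of a real structure determines it up to deformation. This holds for real del Pezzo surfaces \cite{DIK} and for real rational surfaces \cite{DK}, and it fails for surfaces of general type \cite{KK}. We know of no earlier failure among Fano manifolds. Part (ii) contrasts with dimension four, where Kharlamov and Shevchishin study antisymplectic involutions of rational surfaces up to precisely this kind of equivariant deformation \cite{KS}.

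Our invariant is additive under products, which gives large families.

\begin{TheoremA}\label{thm:B}
Let $k\ge1$.
\begin{enumerate}
\item[(i)] For every $n\ge 3k$ some Fano $n$-fold has $k+1$ smoothly conjugate antisymplectic involutions whose fixed point sets are tori, no two of them related by a symplectomorphism.
\item[(ii)] For every $n\ge k(k+5)/2$ some Fano $n$-fold contains $2^k$ Lagrangian isotopic real tori, no two of them related by a symplectomorphism.
\end{enumerate}
\end{TheoremA}

Two questions are not settled here. We do not know whether the monotone $(S^2)^n$ contains an exotic real torus for $n\ge3$. We also do not know whether the threefolds in Theorem \ref{thm:A} can be joined through real complex manifolds that are not Fano.

Here is the idea of the proofs. Both real structures occur in one real pencil $\alpha w^2+\ell w+q=0$, at $\alpha=\pm\frac12$. The manifold $X_n$ has $n$ conic bundle structures, and halves of real conics are discs of Maslov index 2. On $L_+$ all $n$ bundles give the same boundary class, while on $L_-$ the boundary of a Maslov index 2 disc, if nonzero, determines its class. For $n=3$, a small modification of the ambient space leaves only finitely many singular points in the pencil, none of them real. A smooth family can then go around each of these points in the complex $\alpha$-plane, and around its conjugate in the opposite direction.

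The disc count goes back to Eliashberg--Polterovich \cite{EP} and Chekanov \cite{ChDisc}. The example was suggested by mutations of Laurent polynomials \cite{ACGK,PT}, as we explain in Section \ref{sec:origin}. That conjugate singular points do not form a wall is a familiar principle of real algebraic geometry. The use of a small resolution to separate smooth from symplectic behaviour is modelled on Seidel's discussion of squared Dehn twists \cite{Seidel}.

\subsection*{Organization of the paper}
Section \ref{sec:count} introduces the invariant. Section \ref{sec:two} constructs the two real structures, computes their invariants and compares them by soft methods. The theorems are proved in Section \ref{sec:proofs}. The appendix, Section \ref{sec:app}, contains two standard lemmas and the origin of the example.

\section{Mod 2 count of Maslov index 2 discs in a given class}\label{sec:count}

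All homology groups have rational coefficients. Let $L$ be a closed, connected, orientable Lagrangian in a monotone manifold $M$, with $\mu=2\omega$ on $\pi_2(M,L)$. Fix $\beta\in H_2(M,L)$ with $\p\beta\ne0$ in $H_1(L)$. For a compatible almost complex structure $J$, let $\mathcal M(\beta,J)$ be the moduli space of Maslov index 2 $J$-holomorphic discs of class $\beta$ with one boundary marked point.

Every nonconstant disc or sphere has area at least $1$, and our discs have area $1$. They are therefore simple \cite[Theorem A]{Laz}. Their only possible degeneration is a constant disc with a sphere attached, and this is excluded by $\p\beta\neq0$. So $\mathcal M(\beta,J)$ is compact. We recall the standard consequences, see \cite{ChDisc}, \cite[Section 3]{Auroux} and \cite[Section 2]{Kim1}.

For generic $J$ all discs in $\mathcal M(\beta,J)$ are regular. Whenever they are regular, $\mathcal M(\beta,J)$ is a closed manifold of dimension $\dim L$. The mod 2 degree
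\[
n_\beta(L)\in\Z_2
\]
of its evaluation map to $L$ is independent of such a $J$, and it is preserved by symplectomorphisms. In particular, $n_\beta(L)=0$ if $\mathcal M(\beta,J)$ is empty for one compatible $J$. Only finitely many $n_\beta(L)$ are nonzero.

For $r\ge2$ we define
\[
N_r(L)=\#\big\{a\in H_1(L)\setminus\{0\}\ \big|\ \text{exactly $r$ classes $\beta$ have $\p\beta=a$ and $n_\beta(L)=1$}\big\}.
\]
Then $N_r(\phi(L))=N_r(L)$ for every symplectomorphism $\phi$. For the equator of $S^2$ all $N_r$ vanish.

\begin{lemma}\label{lem:product}
For $L_1\times L_2\subset M_1\times M_2$ we have $N_r(L_1\times L_2)=N_r(L_1)+N_r(L_2)$.
\end{lemma}

\begin{proof}
Take a product of generic almost complex structures. A disc of area $1$ is constant in one factor. Constant discs are regular. So the classes with nonzero boundary and odd count are those of $L_1$ together with those of $L_2$. Each group $H_2(M_i,L_i)$ injects into the relative homology of the product, and the boundaries of the two kinds of classes lie in different summands of $H_1(L_1)\oplus H_1(L_2)$.
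\end{proof}

\section{Two real structures on a double cover}\label{sec:two}

\subsection{A real pencil}
Let $n\ge3$ and $Y=(\CP^1)^n$, with coordinates $[x_j:y_j]$. Let $\pi\colon E\to Y$ be the total space of $H=\mathcal O(1,\dots,1)$. It is the quotient of $(\C^2\setminus0)^n\times\C$ by
\begin{equation}\label{eq:action}
(x_j,y_j,w)\sim(\lambda_jx_j,\ \lambda_jy_j,\ \lambda_1\cdots\lambda_n w),\qquad \lambda_j\in\C^*.
\end{equation}
Consider the antiholomorphic involution
\[
\sigma(x,y,w)=(\bar y,\bar x,\bar w).
\]
Its fixed point set in $Y$ is the Clifford torus $T=\{|x_j|=|y_j|\}$. We represent points of $T$ by $x_j=\bar y_j=e^{i\theta_j/2}$ and put $\Theta=\sum\theta_j$. The fixed points in $E$ are then given by $w\in\R$. They form a real line bundle $E_\R\to T$, which is nontrivial along every coordinate circle.

The $2^n$ monomials of $H$, together with $w$, define an embedding $\iota\colon E\to\CP^{2^n}$. Let $\omega$ be the pull-back of the Fubini--Study form, normalized so that $[\omega]=\pi^*c_1(H)$. Since $\sigma$ permutes and conjugates the homogeneous coordinates, $\sigma^*\omega=-\omega$.

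Call a section $g$ of a power of $H$ \emph{real} if $g(\bar y,\bar x)=\overline{g(x,y)}$. For real sections $\ell$ of $H$ and $q$ of $H^2$, and for $\alpha\in\C^*$, put
\[
X(\alpha)=\{\alpha w^2+\ell w+q=0\}=\{(2\alpha w+\ell)^2=f_\alpha\}\subset E,\qquad f_\alpha=\ell^2-4\alpha q .
\]
This is the double cover of $Y$ branched along $\{f_\alpha=0\}$. When it is smooth, its canonical bundle is $\pi^*(K_Y\otimes H)=\pi^*H^{-1}$. So it is Fano, and $\omega$ is monotone on it. It is $\sigma$-invariant when $\alpha$ is real.

Our \emph{model} is
\[
\ell^0=u+v,\qquad q^0=uv,\qquad\text{where } u=x_1\cdots x_n,\quad v=y_1\cdots y_n .
\]
We write $X^0(\alpha)$ and $f^0_\alpha$ for the corresponding objects. The model is singular where $u=v=w=0$, so we perturb it.

\begin{lemma}\label{lem:generic}
Arbitrarily close to the model there are real pairs $(\ell,q)$ such that
\begin{enumerate}
\item[(a)] the divisors $\{\ell=0\}$ and $\{q=0\}$ are smooth and transverse;
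\item[(b)] only finitely many $X(\alpha)$ are singular, and each has finitely many singular points;
\item[(c)] $X(\alpha)$ is smooth whenever $|\alpha|=\frac12$.
\end{enumerate}
For $n=3$ we may take $\ell=\ell^0$.
\end{lemma}

\begin{proof}
Real sections are Zariski dense among all sections, so (a) follows from Bertini's theorem. For $n=3$ the divisor $\{\ell^0=0\}$ is already smooth. Indeed, at a singular point two of the $x_j$ and two of the $y_j$ would vanish.

Singular points of $X(\alpha)$ correspond to singular points of $\{f_\alpha=0\}$. Where $\ell=f_\alpha=0$ we have $q=0$ and $df_\alpha=-4\alpha\,dq\ne0$. So the singular locus is a compact subvariety of the affine manifold $Y\setminus\{\ell=0\}$, and hence finite. It is nonempty only if $1/(4\alpha)$ is one of the finitely many critical values of $q/\ell^2$. This proves (b). Multiplying $q$ by a real number close to $1$ rescales the singular values of $\alpha$, which gives (c).
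\end{proof}

From now on $(\ell,q)$ is as in Lemma \ref{lem:generic}, with $\ell=\ell^0$ if $n=3$. Finitely many times below we require it to be sufficiently close to the model. Put
\[
X_\pm=X(\pm\tfrac12),\qquad L_\pm=\operatorname{Fix}(\sigma|_{X_\pm}).
\]
Symplectic parallel transport (Lemma \ref{lem:transport}) along the upper half of the circle $|\alpha|=\frac12$ gives a symplectomorphism
\[
\phi\colon(X_+,\omega)\to(X_-,\omega).
\]

\subsection{The real loci}
On $T$ we have $u=\bar v=e^{i\Theta/2}$, and so
\[
f^0_{-1/2}=4+2\cos\Theta,\qquad f^0_{1/2}=2\cos\Theta .
\]
For $(\ell,q)$ close to the model it follows that $f_{-1/2}>0$ on $T$. It also follows that $f_{1/2}|_T$ vanishes transversely, and that the band $K=\{f_{1/2}\ge0\}\subset T$ is a small perturbation of $\{|\Theta|\le\pi/2\}$. Thus $K\cong T^{n-1}\times[0,1]$, the section $\ell$ has no zero on $K$, and every coordinate circle meets $K$ in one arc joining the two boundary components.

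\begin{lemma}\label{lem:tori}
Both $L_+$ and $L_-$ are tori. The map $\pi_*\colon H_1(L_-)\to H_1(T)$ is injective. The kernel of $\pi_*\colon H_1(L_+)\to H_1(T)$ is spanned by a class $z\neq0$, and the preimage in $L_+$ of any coordinate circle is a circle of class $\pm z$.
\end{lemma}

\begin{proof}
The real locus is given by $(2\alpha w+\ell)^2=f_\alpha$ in $E_\R$. For $\alpha=-\frac12$ this is a double cover of $T$, which is connected because $E_\R$ is nontrivial. So $L_-$ is a torus and $\pi_*$ is injective.

For $\alpha=\frac12$ the real locus lies over $K$, where $\ell$ trivializes $E_\R$. So $L_+$ is the double of $K$, namely $T^{n-1}\times S^1$. The kernel of $\pi_*$ is spanned by the class $z$ of the second factor. The double of an arc joining the two boundary components of $K$ lies in this kernel. It meets one boundary torus exactly once, so its class is $\pm z$.
\end{proof}

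The same description applies to the real loci $L^0_\pm$ of $X^0(\pm\frac12)$.

\subsection{The discs of Maslov index 2}

\begin{proposition}\label{prop:discs}
We have $N_r(L_-)=0$ for all $r\ge2$. We have $N_n(L_+)=2$, and $N_r(L_+)=0$ for $r\ne n$.
\end{proposition}

\begin{proof}
We use the integrable complex structure $J$. Let $(X,L)$ be either of the pairs $(X_\pm,L_\pm)$. The $j$-th component of $\pi$ maps $(X,L)$ to $(\CP^1,S^1)$. For $\beta\in H_2(X,L)$, let $d_j^+(\beta)$ and $d_j^-(\beta)$ be the degrees of the image of $\beta$ over the two hemispheres. Then
\begin{equation}\label{eq:degrees}
\omega(\beta)=\tfrac12\sum_j\big(d_j^++d_j^-\big),\qquad \pi_*\p\beta=\big(d_j^+-d_j^-\big)_j\in H_1(T)=\Q^n .
\end{equation}
The first formula follows by doubling, since $[\omega]=\pi^*c_1(H)$. If $\beta$ is represented by a holomorphic disc of Maslov index 2, then the $d_j^\pm$ are nonnegative integers with sum $2$.

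\medskip\noindent
{\bf Claim.} \emph{If $a\in H_1(L)$ has $\pi_*a\ne0$, then at most one class with boundary $a$ is represented by a holomorphic disc of Maslov index 2.}
\medskip

Write $\pi_*a=(a_1,\dots,a_n)$, and suppose that $\beta$ is such a class. By \eqref{eq:degrees}, the integer $\sum|a_j|$ is positive, even and at most $2$. So it equals $2$, which forces $d_j^\pm(\beta)=\max(\pm a_j,0)$. Two such classes therefore differ by the image of a class $A\in H_2(X)$ of degree zero over every factor of $Y$. By Lemma \ref{lem:H2}, $A=0$. This proves the claim.

On $L_-$ every $a\ne0$ has $\pi_*a\neq0$ by Lemma \ref{lem:tori}. Hence $N_r(L_-)=0$.

On $L_+$ it remains to find the discs with $\pi_*\p\beta=0$. For these, $d_j^+=d_j^-=1$ for one index $j$, and all other degrees vanish. The other components of the projected disc are then constant. So the disc lies in a fibre $C$ of the map $p_j\colon X_+\to(\CP^1)^{n-1}$ that forgets the $j$-th factor, over a point of the real torus $T^{n-1}$.

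The curve $C$ is the double cover of $\CP^1$ branched at the zeros of a binary quadratic form, the restriction of $f_{1/2}$. This form has two distinct zeros, the ends of an arc in $K$. Thus $C$ is a smooth sphere of area $2$ and $p_j$ is a submersion along $C$. The circle $C\cap L_+$ cuts $C$ into two discs of area $1$, exchanged by $\sigma$. These two halves are the only holomorphic discs of area $1$ in $(C,C\cap L_+)$, and by Lemma \ref{lem:tori} their boundaries are $z$ and $-z$.

The halves with boundary $z$ vary continuously over $T^{n-1}$, so they have a common class $\gamma_j$. The classes $\gamma_1,\dots,\gamma_n$ are distinct because their degrees differ. Each half is regular. Indeed, the pull-back of $(TX_+,TL_+)$ is an extension of the trivial pair $(\C^{n-1},\R^{n-1})$ by the tangent pair of the disc, and the $\bar\p$-operator is surjective on both. Exactly one half of class $\gamma_j$ passes through each point of $L_+$. Therefore $n_{\gamma_j}(L_+)=1$.

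So exactly $n$ classes with boundary $z$ have an odd count, and the same holds for $-z$. By the claim and the description just given, every other nonzero boundary carries at most one such class.
\end{proof}

\subsection{A Lagrangian isotopy}

\begin{proposition}\label{prop:isotopy}
If $(\ell,q)$ is close enough to the model, then $L_+$ and $\phi^{-1}(L_-)$ are Lagrangian isotopic in $X_+$.
\end{proposition}

\begin{proof}
We first work in the model, with $|\alpha|=\frac12$. The torus
\[
G=\{(t_1,\dots,t_n)\in U(1)^n\mid t_1\cdots t_n=1\}
\]
acts on $E$ by $x_j\mapsto t_jx_j$. It preserves $u$, $v$, $w$ and $\omega$, and it commutes with $\sigma$. Up to a constant factor its moment map is
\[
m=\frac{\rho}{\rho+|w|^2}\,(h_1,\dots,h_n)\in\R^n/\R(1,\dots,1),
\]
where $h_j=(|x_j|^2-|y_j|^2)/(|x_j|^2+|y_j|^2)$ and $\rho=\prod(|x_j|^2+|y_j|^2)$. Let $Z$ be the image of the cube $[-1,1]^n$ in this quotient. It is tiled by the images of the $n$ facets $\{h_j=-1\}$, and also by those of the $n$ facets $\{h_j=1\}$. Choose $c$ close to $0$ and not on the boundary of any of these $2n$ tiles.

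Away from $\{u=v=w=0\}$, the map $\tau=[u:v:w]$ sends $X^0(\alpha)$ to the conic
\[
C_\alpha=\{\alpha w^2+(u+v)w+uv=0\}\subset\CP^2,
\]
which is smooth for $\alpha\ne1$. At a point with $u=v=w=0$ we have $h_i=-1$ and $h_j=1$ for some $i,j$. So $m$ maps such points to $\p Z$, and $\tau$ is defined on $X^0(\alpha)\cap m^{-1}(c)$.

The projection $\pi$ identifies the closure of the fibre of $\tau$ over $[a:b:d]\in C_\alpha$ with the hypersurface $\{bu=av\}\subset Y$. If $ab\ne0$, this is the closure of one free orbit of the complexified torus $G_\C$. If $a=0$ or $b=0$, it is the union of $n$ such closures, namely the divisors $\{x_j=0\}$ or the divisors $\{y_j=0\}$. We use Atiyah's theorem \cite[Theorem 2]{Atiyah}: the moment map identifies the quotient of an orbit closure by $G$ with the convex hull of the images of its fixed points, and the open orbit with the interior. In the first case this polytope is $Z$, and in the second case the $n$ polytopes are the tiles. So every fibre of $\tau$ meets $m^{-1}(c)$ in exactly one free $G$-orbit.

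At the points of these orbits, at most one of the coordinates $x_j,y_j$ vanishes. There $\tau$ is a submersion on $E$, so $X^0(\alpha)$ is smooth. It follows that the reduced space
\[
\Sigma_\alpha=\big(X^0(\alpha)\cap m^{-1}(c)\big)/G
\]
is a smooth closed surface, mapped homeomorphically onto $C_\alpha$. The $\Sigma_\alpha$ thus form a smooth family of spheres.

Every embedded circle in a regular part of a reduced space lifts to a Lagrangian torus. The tori $L^0_\pm$ are $G$-invariant and lie in $m^{-1}(0)$, and $G$ acts freely on them. So they are lifts of circles. For $c$ small, the implicit function theorem moves these circles from level $0$ to level $c$. Any two embedded circles in a sphere are isotopic. Hence the two circles at level $c$ are joined by a family of circles in $\Sigma_\alpha$, as $\alpha$ runs through the upper half circle. Altogether we obtain a smooth family of Lagrangian tori
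\[
\Lambda_s\subset X^0(\alpha(s)),\qquad s\in[0,1],\qquad \Lambda_0=L^0_+,\quad \Lambda_1=L^0_-,
\]
where $\alpha(s)$ runs from $\frac12$ to $-\frac12$ in the upper half circle. All of these tori lie in the smooth loci.

If $(\ell,q)$ is close to the model, parallel transport along the segment from $(\ell^0,q^0)$ to $(\ell,q)$ is defined on this compact family. It gives Lagrangian tori $\Lambda_s'\subset X(\alpha(s))$. For $s=0,1$ the transport commutes with $\sigma$, so $\Lambda'_0=L_+$ and $\Lambda'_1=L_-$. Transporting each $\Lambda'_s$ back to $X_+$ along the half circle gives the required isotopy.
\end{proof}

\subsection{Passing conjugate singular points}
Let $n=3$. We now join $X_+$ to $X_-$ equivariantly, through $\alpha=0$. For this we compactify $E$. Let $P$ be the quotient by \eqref{eq:action} of the set where
\[
(x_1,y_1)\ne0,\qquad(x_2,y_2)\ne0,\qquad(x_3,y_3,w)\ne0 .
\]
It is a $\CP^2$-bundle over $B=\CP^1\times\CP^1$, and $P\setminus E$ is the section $B_\infty=\{x_3=y_3=0\}$. The involution $\sigma$ extends to $P$. The map $\iota$ extends to a holomorphic map $P\to\CP^8$. It contracts $B_\infty$ to a point and embeds each fibre of $P\to B$ linearly.

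Let $\omega_1$ and $\omega_2$ be the pull-backs of the Fubini--Study forms from the two factors of $B$. The forms
\[
\Omega_t=\omega+t(\omega_1+\omega_2)
\]
satisfy $\sigma^*\Omega_t=-\Omega_t$. They are K\"ahler on $P$ for $t>0$, because $P\to\CP^8\times B$ is an embedding.

The equation $\alpha w^2+\ell w+q=0$ defines a hypersurface $X(\alpha)\subset P$ for every $\alpha\in\C$. For $\alpha\ne0$ it misses $B_\infty$, and so it agrees with the previous one.

\begin{lemma}\label{lem:nonreal}
Let $S$ be the union of the singular sets of the $X(\alpha)\subset P$ with $\alpha\in[-\frac12,\frac12]$. If $q$ is close enough to $q^0$, then $S$ is finite and contains no fixed point of $\sigma$.
\end{lemma}

\begin{proof}
Consider $\alpha=0$. A singular point in $E$ would satisfy $\ell=q=0$ and $w\,d\ell+dq=0$, contrary to Lemma \ref{lem:generic}(a). Near $B_\infty$ we set $w=1$. The equation becomes
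\[
x_1x_2\,x_3+y_1y_2\,y_3+q=0,
\]
where $q$ is quadratic in $(x_3,y_3)$. So the singular points on $B_\infty$ are given by $x_1x_2=y_1y_2=0$. They are the two points $\{x_1=y_2=0\}$ and $\{x_2=y_1=0\}$, which $\sigma$ exchanges. Together with Lemma \ref{lem:generic}(b), this shows that $S$ is finite.

The computation along $B_\infty$ also applies to the model. At a real point of $E$ we have $uv\ne0$, so $\tau$ is a submersion there, and $C_\alpha$ is smooth for $|\alpha|\le\frac12$. Hence, for $\alpha\in[-\frac12,\frac12]$, the equation of $X^0(\alpha)$ vanishes transversely at all of its real zeros. By compactness the same holds for $q$ close to $q^0$.
\end{proof}

\begin{proposition}\label{prop:conj}
For every $t>0$ there is a symplectomorphism
\[
\Psi\colon(X_+,\Omega_t)\to(X_-,\Omega_t)
\]
that commutes with $\sigma$ and is isotopic in $P$ to the inclusion of $X_+$.
\end{proposition}

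\begin{proof}
By Lemma \ref{lem:nonreal} there is a smooth function $\chi\colon P\to\R$ with $\chi\circ\sigma=-\chi$ that takes only the values $\pm1$ on a neighbourhood $U$ of $S$. For $\delta>0$ and $\alpha\in[-\frac12,\frac12]$, consider the smooth section
\[
F_\alpha=\Big(\alpha+i\delta\big(\tfrac14-\alpha^2\big)\chi\Big)w^2+\ell w+q .
\]
Since $\chi$ is real and odd, $F_\alpha\circ\sigma=\overline{F_\alpha}$. So its zero set $Z_\alpha$ is $\sigma$-invariant, and $Z_{\pm1/2}=X_\pm$. We claim that for small $\delta$ every $F_\alpha$ vanishes transversely and every $Z_\alpha$ is $\Omega_t$-symplectic.

Locally in $U$, the section $F_\alpha$ is the holomorphic equation of
\[
X\big(\alpha\pm i\delta(\tfrac14-\alpha^2)\big).
\]
The pencil has finitely many singular members, and $X_\pm$ are not among them. For small $\delta$ these parameters avoid all singular values, so the claim holds in $U$.

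On the compact set $P\setminus U$, the holomorphic sections obtained by putting $\delta=0$ vanish transversely for all $\alpha\in[-\frac12,\frac12]$. Their zero sets are complex, and hence symplectic. Both properties are open in the $C^1$-topology, so the claim holds there too.

Now apply Lemma \ref{lem:transport} to the family $Z_\alpha$.
\end{proof}

The proof breaks down at $t=0$, because $\omega$ is degenerate along $B_\infty\subset X(0)$. By Proposition \ref{prop:discs} the conclusion is also false there.

\section{Proofs of the main theorem and Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

\begin{proof}[Proof of the Main Theorem]
Smooth branch divisors form a connected family, so by Moser's theorem we may take $(X_n,\omega)=(X_+,\omega)$. Put
\[
R_+=\sigma,\qquad R_-=\phi^{-1}\circ\sigma\circ\phi ,
\]
and write $L_-$ also for $\phi^{-1}(L_-)$. The fixed point sets $L_\pm$ are tori by Lemma \ref{lem:tori}, and they are Lagrangian isotopic by Proposition \ref{prop:isotopy}. By Proposition \ref{prop:discs}, $N_n(L_+)=2$ and $N_n(L_-)=0$. So no symplectomorphism maps one to the other.
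\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $\Psi$ from Proposition \ref{prop:conj} with $t=1$, and put $\psi=\phi^{-1}\circ\Psi$. Then $\psi\circ R_+=R_-\circ\psi$. A symplectomorphism with this property would map $L_+$ to $L_-$. This proves (i).

We have $\psi^*\omega=\Psi^*\omega$. This is cohomologous to $\omega$, because $\Psi$ is isotopic to the inclusion in $P$. For the path, follow $\Omega_t|_{X_+}$ from $t=0$ to $t=1$, and then $\Psi^*(\Omega_t|_{X_-})$ from $t=1$ back to $t=0$. The two parts match at $t=1$. All these forms are symplectic, since $X_\pm\subset E$, and all are reversed by $\sigma$. This proves (ii).

The real Fano threefolds $(X_\pm,\sigma)$ belong to one complex family and are equivariantly diffeomorphic via $\Psi$. Suppose that they were joined by a smooth family of Fano threefolds with antiholomorphic involutions, parametrized by an interval. Choose anticanonical K\"ahler forms that vary smoothly and equal $\omega$ at the ends, and average them so that the involutions reverse them. Moser's argument, with averaged primitives, then gives an equivariant symplectomorphism $(X_+,\omega)\to(X_-,\omega)$. This contradicts (i) and proves (iii).
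\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
On each factor $S^2$ below we use the reflection in the equator.

For (i), take $X_3^k\times(S^2)^{n-3k}$. Use $R_+$ on $j$ of the first $k$ factors and $R_-$ on the others, where $0\le j\le k$. These involutions are smoothly conjugate by Theorem \ref{thm:A}. By Lemma \ref{lem:product} and Proposition \ref{prop:discs}, the $j$-th fixed torus has $N_3=2j$.

For (ii), multiply $X_3\times X_4\times\dots\times X_{k+2}$, which has complex dimension $k(k+5)/2$, by copies of $S^2$ until the dimension is $n$. Choose one of $R_\pm$ on each factor $X_r$. The $2^k$ fixed tori are Lagrangian isotopic by the Main Theorem. For $3\le r\le k+2$, the number $N_r$ is $2$ if we chose $R_+$ on $X_r$, and it is $0$ otherwise. So these numbers recover all the choices.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{The second homology of the double cover}

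\begin{lemma}\label{lem:H2}
Let $\pi\colon X\to Y$ be a double cover of a projective manifold of dimension $n\ge3$, branched along a smooth ample divisor $D$. Then $\pi_*\colon H_2(X;\Q)\to H_2(Y;\Q)$ is an isomorphism.
\end{lemma}

\begin{proof}
The part of $H^2(X;\Q)$ invariant under the deck transformation is $\pi^*H^2(Y;\Q)$. The deck transformation fixes $\pi^{-1}(D)$ pointwise. So the anti-invariant part restricts to zero on $\pi^{-1}(D)$, and hence comes from $H^2_c(V;\Q)$, where $V=X\setminus\pi^{-1}(D)$. The manifold $V$ is affine, so by the Andreotti--Frankel theorem it has no homology above degree $n$. Therefore $H^2_c(V;\Q)\cong H_{2n-2}(V;\Q)=0$.
\end{proof}

\subsection{Symplectic parallel transport}

\begin{lemma}\label{lem:transport}
Let $\Omega$ be a closed 2-form on a manifold $W$, and let $Z_s\subset W$, $s\in[0,1]$, be a smooth family of closed $\Omega$-symplectic submanifolds. Then there is a smooth family of symplectomorphisms $Z_0\to Z_s$ starting at the identity. If an involution $\sigma$ with $\sigma^*\Omega=-\Omega$ preserves every $Z_s$, then these maps commute with $\sigma$.
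\end{lemma}

\begin{proof}
On $\{(s,p)\mid p\in Z_s\}$, the kernel of the pull-back of $\Omega$ is a line field transverse to the fibres. Let $\xi$ be the lift of $\p_s$ to this line field. Cartan's formula gives $\mathcal L_\xi\Omega=0$, so the flow of $\xi$ consists of symplectomorphisms between the fibres. The line field, and with it $\xi$, is preserved by $\sigma$.
\end{proof}

For noncompact $Z_s$ the same flow exists on a given compact subset as long as the family is $C^1$-close to a constant one near that subset. This is the version used in Proposition \ref{prop:isotopy}.

\subsection{Where the example comes from}\label{sec:origin}
This paragraph is motivation only, and nothing above depends on it. The disc potential of a real torus is expected to be invariant under inverting all variables. Up to an additive constant, the natural candidate for $L_-$ is the square of the Clifford potential,
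\[
W_-=\Big(\sum_j\big(z_j+z_j^{-1}\big)\Big)^2=\big(sF+s^{-1}\bar F\big)^2 .
\]
Here $z_j=s\zeta_j$ with $\zeta_n=1$, and $F=\sum\zeta_j$, $\bar F=\sum\zeta_j^{-1}$. The substitution $s^2\mapsto s^2\bar F/F$ is a composition of two mutations in the sense of \cite{ACGK,PT}. It gives
\[
W_+=(s+s^{-1})^2F\bar F ,
\]
which is again invariant under inversion. The coefficient $n$ of $s^{\pm2}$ in $W_+$ matches the $n$ conic bundles in Proposition \ref{prop:discs}. For $n=2$ the quotient $\bar F/F$ is a monomial and the substitution is a change of basis, so this construction produces nothing new in real dimension four. For $n=3$ the two Newton polytopes are an octahedron and a hexagonal prism. The prism and its smoothings, among them $X_3$, were studied by Petracci \cite{Petracci}, building on Altmann's description of the deformations of the cone over the del Pezzo surface of degree six \cite{Altmann}.

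\end{document}
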